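\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\ad}{ad}
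\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A Darboux theorem for nondegenerate operators]
{A Darboux theorem for nondegenerate Hamiltonian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\thispagestyle{empty}

A nondegenerate Poisson tensor on a manifold has no local invariants. For
the Hamiltonian operators of the formal calculus of variations, a substitute
for this fact was found by Getzler \cite{Getzler}. The deformations of an
operator $H$ are governed by its Schouten differential graded (dg) Lie
algebra $\CL_H$, and Getzler calls $H$ \emph{Darboux} if $\CL_H$ is formal.
He proves that $H=\eta^{ab}\p$ is Darboux, by giving a weak equivalence
between $\CL_H$ and a finite-dimensional graded Lie algebra. One would like
to know what happens for an arbitrary nondegenerate operator, of any order
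and with any dependence on the jet variables.

In this paper, we determine $\CL_H$ locally, up to weak equivalence, for all
such operators. Along a generic curve, the solutions of $H\phi=0$ form a
finite-dimensional Lie algebra $\fk$, with an invariant metric $\eta$ and a
skew derivation $T$. We show that $\CL_H$ is weakly equivalent to
$$
\g(\fk,\eta,T) = \bigl( \Lambda(\fk\rtimes\C T)^* / \C \bigr)[2] ,
$$
with the Chevalley--Eilenberg differential and the Poisson bracket defined
by $\eta$. The operator $\eta^{ab}\p$ has $\fk$ abelian and $T=0$.

It follows that the affine operators of simple Lie algebras and all of their
classical $W$-algebras are Darboux. On the other hand, nondegeneracy does
not imply formality: a homogeneous operator of degree $N$ with invertible
leading coefficient is Darboux if and only if $N\le1$. The same method
classifies the homogeneous operators of every degree. In suitable
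coordinates, they factor completely as
$$
H = \p \circ A_1(t)^{-1} \circ \p \circ \dots \circ A_{N-1}(t)^{-1} \circ \p ,
$$
where the affine-linear matrices $A_w(t)$ are the blocks of $T+\ad t$ in a
graded Lie algebra $\fk$. We also obtain a Darboux theorem in the literal
sense: if $H$ is nondegenerate along a constant curve, then a formal change
of variables makes it constant if and only if $\fk$ is abelian.

The cohomology of $\CL_H$ was known for several families. For
$\eta^{ab}\p$, see also Degiovanni, Magri and Sciacca \cite{DMS} and
Dubrovin and Zhang \cite{DZ}. De Sole and Kac \cite{DSK1,DSK2} treat
operators with invertible leading coefficient which do not depend on the
fields. Over a linearly closed differential field of functions of $x$, they
compute the cohomology as a Lie superalgebra; in the translation invariant
setting, which is ours, they bound its dimension. Bakalov, De Sole and Kac
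\cite{BDSK} compute it for the affine and Virasoro operators. These results
concern the cohomology, and not the homotopy type of the dg Lie algebra.

The problem of classifying homogeneous operators goes back to Dubrovin and
Novikov \cite{DN}. Normal forms in degrees $2$ and $3$ are due to Pot\"emin
\cite{Potemin}, Doyle \cite{Doyle}, and Balandin and Pot\"emin \cite{BP}. In
arbitrary degree, Carlet and Casati \cite{CC} construct $N$ flat
connections, and Casati and Vitolo \cite{CV} have recently proved Mokhov's
conjecture that the two outer factors $\p$ can be split off.

Our results have some limits. The equivalences are local. For a general
operator we use holomorphic functions on jet space, away from a
hypersurface; for functions polynomial in the derivatives, as in
\cite{Getzler}, a further hypothesis is needed, which holds in the families
named above. Examples in Section \ref{split} show that neither this
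hypothesis nor nondegeneracy can simply be dropped. Finally, we reduce the
question of formality to finite dimensions, but do not decide it for every
$(\fk,\eta,T)$.

The proof has three ingredients:
\begin{enumerate}
\item the description of a Poisson algebra as the stabilizer of a Liouville
form, which is a dg version of Kostant's prequantization \cite{Kostant};
\item the Lie algebroid on jet space attached to $H$ (see \cite{KvL}), and
the local triviality of transitive Lie algebroids \cite{Mackenzie};
\item the boundary term in Green's formula for $H$, which plays the part of
the boundary symplectic form of \cite{CMR}.
\end{enumerate}
The first is the subject of Section 1, and is applied in Sections 2 and 3 to
$\g(\fk,\eta,T)$ and to $\CL_H$. The other two appear in Section 4. Section
5 contains the statement of the main theorem and its consequences, and
Section 6 its proof.

We work over $\C$, and sum over repeated indices.

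\section{Graded Lie algebras of symmetries}

A weak equivalence is a morphism which induces an isomorphism in cohomology.
We write $\g\simeq\g'$ if two dg Lie algebras are joined by a chain of weak
equivalences. The following remark will be used several times: a complex
$C'\oplus C''$ is acyclic if $C''$ is a subcomplex and the component
$C'\to C''$ of the differential is bijective.

\subsection{The stabilizer of a cocycle}

Let $\fd$ be a dg Lie algebra, $W$ a dg $\fd$-module, and $\Theta\in W^1$ a
cocycle. Regard $W$ as an abelian dg Lie algebra, so that $\Theta$ is a
Maurer--Cartan element of $\fd\ltimes W$. Denote by $\fP(\fd,W,\Theta)$ this
semidirect product with the differential $d+[\Theta,-]$, that is,
$$
X+w \longmapsto dX + dw - (-1)^{|X|} X\Theta .
$$

\begin{lemma} \label{invariance}
Compatible weak equivalences $\fd\to\fd'$ and $W\to W'$ which take $\Theta$
to $\Theta'$ induce a weak equivalence
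$\fP(\fd,W,\Theta)\to\fP(\fd',W',\Theta')$. Cohomologous cocycles give
isomorphic dg Lie algebras.
\end{lemma}
\begin{proof}
The first statement is the five lemma. If $w\in W^0$, the automorphism
$1-\ad w$ of $\fd\ltimes W$ conjugates $d+[\Theta,-]$ into
$d+[\Theta+dw,-]$.
\end{proof}

\subsection{Liouville forms}

Given a morphism $\delta:F\to\Om$ of dg $\fd$-modules, let
$W(F,\Om)=F\oplus\Om\eps$, where $\eps$ has degree $1$, with action and
differential
$$
X(f+\mu\eps) = Xf+(X\mu)\eps , \qquad
d(f+\mu\eps) = df + \bigl( d\mu+(-1)^{|f|}\delta f \bigr)\eps .
$$
Shifts of modules, like $\eps$, are placed on the right, so that they
introduce no signs in the action.

\begin{definition}
Let $\delta:F\to\Om$ be a morphism of graded modules over a graded Lie
algebra $\fd$. A \emph{Liouville form} is an element $\vartheta\in\Om^0$,
together with linear maps $\flat:\fd\to\Om$ and $\rho:\fd\to F$ of degree
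$0$, such that
\begin{enumerate}
\item $\flat$ is bijective, and $X\vartheta=\flat X-\delta\rho X$;
\item if $X_f=\flat^{-1}\delta f$, then $[f,g]=X_fg$ is a graded Lie bracket
on $F$, and $f\mapsto X_f$ is a homomorphism;
\item $\nu f=\rho X_f-f$ is a derivation of this bracket.
\end{enumerate}
\end{definition}

\begin{proposition} \label{kostant}
Let $\vartheta$ be a Liouville form, and let $S\in F^1$ satisfy $[S,S]=0$.
Give $\fd$, $F$ and $\Om$ the differentials defined by $X_S$. Then
$\Theta=\nu S-\vartheta\eps$ is a cocycle, and
$$
j : F \longrightarrow \fP(\fd,W(F,\Om),\Theta) , \qquad jf = X_f+\nu f ,
$$
is a weak equivalence of dg Lie algebras.
\end{proposition}
\begin{proof}
We have $X_f\vartheta=-\delta\nu f$ and $[S,\nu S]=\half\nu[S,S]=0$, so
$d\Theta=0$. The map $j$ preserves brackets because $\nu$ is a derivation,
and it is injective because $f=\rho X_f-\nu f$. For $X\in\fd^p$ and
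$g\in F^p$, the differential of $X+g$ is
$$
[X_S,X] + \bigl( [S,g]-(-1)^pX\nu S \bigr)
+ (-1)^p \bigl( \flat X-\delta(\rho X-g) \bigr)\eps .
$$
When $X+g=jf$, this equals $j[S,f]$. The last term is a surjection
$\fd\oplus F\to\Om\eps$ with kernel $j(F)$, so the cokernel of $j$ is
acyclic.
\end{proof}

In the examples, $F$ consists of functions and $\Om$ of one-forms. We always
take the de Rham differential $\delta$ to have degree $0$, so that
$\delta(fg)=\delta f\,g+f\,\delta g$. Vector fields act on one-forms by the
Lie derivative, and commute with $\delta$.

\section{The dg Lie algebra of a metric triple}

\subsection{Metric triples}

\begin{definition}
A \emph{metric triple} $(\fk,\eta,T)$ consists of a finite-dimensional Lie
algebra $\fk$, an invariant nondegenerate symmetric bilinear form $\eta$ on
$\fk$, and a derivation $T$ which is skew with respect to $\eta$.
\end{definition}

Let $c^i$ be a basis of $\fk^*$, and let $B$ be the exterior algebra on the
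$c^i$ and one more generator $\xi$, all of degree $1$. Collect the $c^i$ into
an element $c$ of $\fk\otimes B$. The formulas
\begin{equation} \label{CE}
dc = \half[c,c] + \xi\,Tc , \qquad d\xi=0
\end{equation}
make $B$ into the Chevalley--Eilenberg algebra of
$\hat\fk=\fk\rtimes\C T$. (This has dimension $\dim\fk+1$ even if $T=0$.)

Let $\fd_B$ be the Lie algebra of derivations of $B$ which kill $\xi$, and
let $\Om_B$ be the free $B$-module on the $\delta c^i$, with $\delta\xi=0$.
For $\vartheta_B=\half\eta_{ij}c^i\delta c^j$ and $X\in\fd_B$, we have
$$
X\vartheta_B = \eta_{ij}\,Xc^i\,\delta c^j
- \delta\bigl( \half\eta_{ij}\,Xc^i\,c^j \bigr) .
$$
Define $\flat X$ and $\rho X$ by the two terms on the right. The resulting
bracket is the usual Poisson bracket on an exterior algebra, with
$[c^i,c^j]=\eta^{ij}$, and $\nu f=(\half q-1)f$ if $f$ has degree $q$ in $c$.
Thus $\vartheta_B$ is a Liouville form for $(B/\C)[2]\to\Om_B[2]$.

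The invariance of $\eta$ and the skewness of $T$ say precisely that $\flat d$
is exact. In that case $d=X_{S_B}$, where
$S_B=\frac16\eta([c,c],c)+\half\eta(\xi Tc,c)$. We define
$$
\g(\fk,\eta,T) = \bigl( (B/\C)[2] , [S_B,-] \bigr) .
$$
It is concentrated in degrees $p\ge-1$, where its cohomology is
$\HH^{p+2}(\hat\fk)$. Up to sign conventions, its underlying graded Lie
algebra is the algebra $\g(V,\eta)$ of \cite[Section 3.2]{Getzler}. The
substitution $c\mapsto c+\xi y$, $y\in\fk$, shows that $T$ only matters up to
inner derivations.

\subsection{Formality}

\begin{proposition} \label{formal}
If $\fk$ is reductive and $T$ is semisimple on its centre, then
$\g(\fk,\eta,T)$ is formal.
\end{proposition}
\begin{proof}
We may assume that $T$ vanishes on $[\fk,\fk]$. Then $\hat\fk$ acts
semisimply on $B$, preserving the bracket, and acts trivially on its
cohomology. The invariants therefore form a weakly equivalent subalgebra, and
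$d$ vanishes on them.
\end{proof}

\begin{proposition} \label{nonformal}
Suppose that $[\fk,\fk]+T\fk$ contains a nonzero central element $z$ with
$Tz=0$. Then $\g=\g(\fk,\eta,T)$ is not formal.
\end{proposition}
\begin{proof}
The element $v=\eta(z,c)\in\g^{-1}$ is a cocycle, and $[v,-]$ is the
contraction $\iota_z$. Since $z$ is orthogonal to $[\fk,\fk]+T\fk$, it is
isotropic. Let $m=\dim\fk$ and $\omega=\xi c^1\cdots c^m$. The Lie algebra
$\hat\fk$ is unimodular, so $\omega$ is not exact, and
$\iota_{[a,b]}\omega=\pm d\iota_a\iota_b\omega$ for $a,b\in\hat\fk$. Hence
$\iota_z\omega$ is exact.

Let $u$ be a variable of degree $2$, and let $D=d+u\iota_z$. If $\g$ is
formal, there is an $L_\infty$-morphism $\HH(\g)\to\g$ whose linear term
induces the identity in cohomology \cite[Section 4]{Kontsevich}. As $\g$
vanishes below degree $-1$, the element $uv$ is a Maurer--Cartan element of
$\HH(\g)[u]$, and its image is $uv$. Twisting by it, we obtain a morphism of
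complexes
$$
\bigl( \HH(\g)[u] , u\iota_z \bigr) \longrightarrow \bigl( \g[u] , D \bigr)
$$
which agrees with the linear term modulo $u$. The class of $\omega$ is a
cocycle on the left. Thus there is $w\in B[u]$ of degree $m+1$ such that
$w\equiv\omega$ modulo $u$ and $Dw\in\C[u]$.

Choose $y\in\fk$ with $\eta(y,z)=1$, and put $v'=\eta(y,c)$ and $\chi=dv'$.
Then $\iota_z\chi=0$ and $Dv'=u+\chi$, so that, as a dg algebra,
$$
(B[u],D) = (\ker\iota_z,d) \otimes \Lambda[v'] \otimes \C[u+\chi] .
$$
The last two factors form a Koszul complex. It follows that the cohomology of
$D$ vanishes above degree $m$, and that $u$ is cohomologous to $-\chi$.

If $m$ is odd, then $Dw=0$ by parity. If $m=2k$, then $Dw=\kappa u^{k+1}$ for
some $\kappa\in\C$. In this case, note that
$\iota_y\chi=\eta(y,[y,c])-\xi\eta(y,Ty)=0$. Since $z$ is isotropic, $y$ and
$z$ are independent, so $\chi$ lies in an exterior algebra on $m-1$
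generators, and $\chi^k=0$. Hence $u^k=Dw'$ for some $w'$, and after
replacing $w$ by $w-\kappa uw'$ we again have $Dw=0$.

Having degree $m+1$, the cocycle $w$ is exact. Setting $u=0$, we find that
$\omega$ is exact, which is a contradiction.
\end{proof}

\section{The Schouten bracket in the formal calculus of variations}

Let $t^a_k$, $1\le a\le n$, $k\ge0$, be the coordinates on the space of jets
of curves in $\C^n$, and write $t^a=t^a_0$. We consider three kinds of rings
$R$ of functions on this space:
\begin{itemize}
\item[(R1)] the polynomial ring $\C[t^a_k]$;
\item[(R2)] the ring $\CO(U)[t^a_k\mid k>0]$ used in \cite{Getzler}, where
$U\subset\C^n$ is a polydisc;
\item[(R3)] the ring of holomorphic functions of finitely many of the
$t^a_k$ on $U\times\C^n\times\C^n\times\cdots$, where $U$ is a polydisc in a
jet space of finite order.
\end{itemize}
In each case, the radial homotopy shows that the de Rham complex $\DR(R)$ has
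cohomology $\C$.

Let $\CA$ be the exterior algebra over $R$ on generators $\theta_{k,a}$ of
degree $1$, with $\theta_a=\theta_{0,a}$, and let $\Om_\CA$ be the free
$\CA$-module on the $\delta t^a_k$ and $\delta\theta_{k,a}$. A \emph{vector
field} is a derivation of $\CA$ which obeys the chain rule on $R$; its values
on the generators are arbitrary. The total derivative $\p$ is the vector
field which raises the index $k$ by one. If $y_k$ is a variable of highest
order occurring in $f$, then the derivative of $\p f$ with respect to
$y_{k+1}$ is the derivative of $f$ with respect to $y_k$. Hence $\p$ has
kernel $\C$ on $\CA$. By the same argument, it is injective on $\Om_\CA$, and
on the module $\Sym^2_R\CA^1$.

Let $\fd$ be the Lie algebra of vector fields commuting with $\p$, and let
$$
\CL = (\CA/\p\CA)[1] , \qquad \Om = (\Om_\CA/\p\Om_\CA)[1] .
$$
We denote both quotient maps by $\tint$. For
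$\vartheta=\tint\theta_a\delta t^a$ and $X\in\fd$, we have
$$
X\vartheta = \tint \bigl( X\theta_a\,\delta t^a-Xt^a\,\delta\theta_a \bigr)
- \delta \bigl( -\tint Xt^a\,\theta_a \bigr) .
$$
Again define $\flat X$ and $\rho X$ by the two terms on the right.
Integration by parts shows that $\flat$ is bijective. For $f\in\CL^p$, we
find that
$$
X_f\theta_a = \frac{\delta f}{\delta t^a} , \qquad
X_ft^a = (-1)^{p+1}\frac{\delta f}{\delta\theta_a} ,
$$
with left variational derivatives. Thus $[f,g]=X_fg$ is the Schouten bracket,
in one of its usual sign conventions. We have $\rho X_f=(p+1)f$, so
$\nu f=pf$ is a derivation, and $\vartheta$ is a Liouville form.

Let $H=(H^{ab})$ be a skew-adjoint matrix of differential operators with
coefficients in $R$. Put $S=\half\tint\theta_aH^{ab}\theta_b$ and $Q=X_S$, so
that $Qt^a=H^{ab}\theta_b$. The operator $H$ is \emph{Hamiltonian} if
$[S,S]=0$, or equivalently if $Q^2=0$. In this case, $\CL_H$ denotes $\CL$
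with the differential $[S,-]$.

\section{Split Hamiltonian operators} \label{split}

\subsection{Regular operators}

Let $\CM=\CA^1$. It is the free module over the ring $R[\p]$ of differential
operators on the generators $\theta_a$. Let $\CN$ be its submodule generated
by the $Qt^a$.

\begin{definition}
A Hamiltonian operator is \emph{regular} over $R$ if the elements $Qt^a_k$,
together with finitely many elements $e^i$, form an $R$-basis of $\CM$. It is
\emph{nondegenerate} if its rows are linearly independent over
$\mathcal{K}[\p]$, where $\mathcal{K}$ is the field of fractions of $R$.
\end{definition}

Nondegeneracy means that the Dieudonn\'e determinant of $H$ is nonzero. If
$H$ has constant coefficients, it means that $\det H(\lambda)\not\equiv0$.

\begin{lemma} \label{generic}
If $H$ is nondegenerate, there is a nonzero $\Delta\in R$ such that $H$ is
regular over every ring \textup{(R3)} on whose domain $\Delta$ is defined and
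has no zeros. If $H$ also has constant coefficients, it is regular over all
of our rings, and the $e^i$ may be taken among the $\theta_{k,a}$.
\end{lemma}
\begin{proof}
By the Euclidean algorithm, there is an invertible matrix $P$ over
$\mathcal{K}[\p]$ such that $PH$ is triangular, with monic diagonal entries,
of orders $m_a$ say. Let $\Delta$ be a common denominator for the
coefficients of $P$ and $P^{-1}$. Once $\Delta$ is invertible, the elements
$\p^k(PH\theta)^a$ and the $\theta_{k,a}$ with $k<m_a$ form a basis of $\CM$,
by triangularity. Multiplication by $P$ is an automorphism of $R[\p]^n$, so
we may replace $PH$ by $H$ in this basis. For constant coefficients, work
over $\C[\p]$.
\end{proof}

Give $t^a_k$ the weight $k$. We say that $H=\sum_{k=0}^NH_k\p^k$ is of
\emph{Dubrovin--Novikov type} over a ring (R2) if $H_k$ has weight at most
$N-k$ and $H_N$ is invertible. It is \emph{homogeneous of degree $N$} if,
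in addition, $H_k$ has weight exactly $N-k$. Since $Qt^a_k$ has leading term
$H^{ab}_N\theta_{k+N,b}$, these operators are regular, with the
$\theta_{k,a}$, $k<N$, as the $e^i$.

\subsection{Splittings}

Adjoin to $\CA$ a generator $\xi$ of degree $1$, and let
$$
\tA = \CA[\xi] , \qquad \tQ = Q+\xi\p .
$$
Then $\tQ^2=0$. Fix a jet $o$, let $z^j$ be the coordinates $t^a_k$ translated
to vanish at $o$, and put $\zeta^j=\tQ z^j=Qz^j+\xi\p z^j$. If $H$ is regular,
the $\zeta^j$, the $e^i$ and $\xi$ form a basis of $\tA^1$. Then $R$ and the
$\zeta^j$ generate a copy of $\DR(R)$ in $\tA$. Let $I_o$ be the ideal
generated by the $z^j$ and $\zeta^j$.

\begin{definition}
A \emph{splitting} of $H$ is a finite set of elements $c^i\in\tA^1$ such that
the $\zeta^j$, the $c^i$ and $\xi$ form an $R$-basis of $\tA^1$, and the
$\C$-algebra $B$ generated by the $c^i$ and $\xi$ is preserved by $\tQ$.
\end{definition}

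A splitting gives an isomorphism of dg algebras
\begin{equation} \label{product}
\tA \cong \DR(R)\otimes B .
\end{equation}
The differential of $B$ has the form \eqref{CE}, and so defines a Lie algebra
$\fk$ with a derivation $T$. Writing $c=\gamma+\xi J$, with
$\gamma\in\fk\otimes\CM$ and $J\in\fk\otimes R$, we may expand \eqref{CE} as
\begin{equation} \label{structure}
Q\gamma = \half[\gamma,\gamma] , \qquad
QJ = \p\gamma-T\gamma-[J,\gamma] .
\end{equation}

These data are easy to compute, because $B\cong\tA/I_o$. Regard $o$ as a
formal curve $t(x)$. Then $\fk$, which is dual to the fibre of $\CM/\CN$ at
$o$, is the space of solutions $\phi\in\C[[x]]^n$ of $H\phi=0$ along this
curve. The bracket is $[\phi,\psi]_a=(Q\theta_a)(\phi,\psi)$. The derivation
$T$ is independent of the splitting up to inner derivations. If $o$ is a
constant jet and $J(o)=0$, then $T=d/dx$. For the Virasoro operator, this
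structure on the space of solutions is classical \cite{Kirillov}.

The next proof is the trivialization of a transitive Lie algebroid by an
Euler vector field; compare \cite{BLM}.

\begin{proposition} \label{splitting}
A Hamiltonian operator has a splitting in each of the following cases:
\begin{enumerate}
\item it is regular over a ring \textup{(R3)};
\item it is of Dubrovin--Novikov type over a ring \textup{(R2)};
\item it is nondegenerate with constant coefficients, over any of our rings.
\end{enumerate}
If $H$ is homogeneous of degree $N$ and $o$ is a constant jet, the splitting
may be chosen so that $c^i\equiv e^i$ modulo $I_o$, and so that $c^i$ is
homogeneous for the weights $\wt\theta_{k,a}=k-N$ and $\wt\xi=-1$.
\end{proposition}
\begin{proof}
Let $\iota$ be the odd $R$-linear derivation with $\iota\zeta^j=z^j$ and
$\iota e^i=\iota\xi=0$, and let $L=[\tQ,\iota]$. On $\DR(R)$, this is the Lie
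derivative along $E=z^j\p/\p z^j$. We have $L\xi=0$, and the column $e=(e^i)$
satisfies
$$
Le = \iota\tQ e = Ae+a\xi+b_j\zeta^j ,
$$
where the matrix $A$ and the finitely many columns $a$, $b_j$ vanish at $o$.
Define $G(z)=g(1)$, where $g$ solves the linear differential equation
$$
g'(s) = -g(s)\,A(sz)/s , \qquad g(0)=1 .
$$
Then $G$ is holomorphic and invertible, depends on finitely many variables,
and satisfies $EG=-GA$. Put
$$
c = Ge - \xi\int_0^1(Ga)(sz)\,\frac{ds}{s} - \zeta^j\int_0^1(Gb_j)(sz)\,ds .
$$
Then $Lc=0$ and $c\equiv e$ modulo $I_o$. Provided that $G$ and $G^{-1}$ have
entries in $R$, we obtain a factorization $\tA=\DR(R)\otimes\Lambda[c,\xi]$
of graded algebras, on which $L$ acts through the first factor. The Lie
derivative along $E$ has kernel $\C$ on $\DR(R)$, so
$\ker L=\Lambda[c,\xi]$. Since $L$ commutes with $\tQ$, the $c^i$ are a
splitting.

This proves (1). In case (3), we have $\tQ e=\xi\p e$, so $A=0$ and $G=1$.

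In case (2), take $o$ constant. The derivation $Q$ does not raise weights.
Assign to $Qz^j$ the weight of $z^j$. By induction on $k$, each
$\theta_{k,a}$ has an expansion of weight at most $k-N$ in the basis
$Qz^j,e^i$. The matrix $A$ may be computed modulo $\xi$, so its entry
$A^i_{i'}$ has weight at most $\wt e^i-\wt e^{i'}$. Matrices over $R$ which
satisfy these bounds are closed under products, radial integration and
locally uniform limits. Picard iteration therefore shows that $G$ and
$G^{-1}$ have entries in $R$.

If $H$ is homogeneous, then so are $L$ and $I_o$. The components of $c^i$ of
weight other than $\wt e^i$ lie in $\ker L\cap I_o=0$.
\end{proof}

\subsection{Green's form}

Write $\odot$ for the product in $\Sym_R\CM$. Since $H$ is skew-adjoint,
integration by parts gives a unique $\beta\in\Sym^2_R\CM$ such that
\begin{equation} \label{green}
\p\beta = \theta_a\odot Qt^a .
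\end{equation}
As a symmetric bidifferential operator, $\beta$ is characterized by Green's
formula $\p\beta(\phi,\psi)=\phi\cdot H\psi+\psi\cdot H\phi$. Given a
splitting, the $\gamma^i$ form a basis of $\CM/\CN$, and we define a
symmetric matrix $\eta$ over $R$ by
\begin{equation} \label{eta}
\beta \equiv \half\eta_{ij}\,\gamma^i\odot\gamma^j \pmod{\CN\odot\CM} .
\end{equation}

\subsection{Examples}

Every metric triple occurs. Take a field $J$ with values in $\fk$, and use
$\eta$ to regard the dual odd variable as an element $\gamma$ of $\fk$. The
\emph{affine operator} $\p-T-\ad J$ is Hamiltonian \cite{DN}, and its vector
field $Q$ is given by \eqref{structure}. Thus $c=\gamma+\xi J$ is a
splitting, and $\beta=\half\eta_{ij}\gamma^i\odot\gamma^j$.

More examples come from Dirac reduction (see \cite{Dinar,DSKV}). Let $(t,y)$
be affine coordinates on $\fk$, and let $H_{tt}$, $H_{ty}$, $H_{yt}$ and
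$H_{yy}$ be the blocks of the affine operator at $y=0$. Let $R$ be one of our
rings in the variables $t$.

\begin{proposition} \label{dirac}
If $H_{yy}$ is invertible over $R[\p]$, then
$H=H_{tt}-H_{ty}H_{yy}^{-1}H_{yt}$ is Hamiltonian, and has a splitting over
$R$ whose triple is $(\fk,\eta,T)$.
\end{proposition}
\begin{proof}
Work with the affine operator over $R[y_k]$, and let $\theta$ and $\varphi$
be the odd variables dual to $t$ and $y$. The ideal generated by the $y_k$
and $Qy_k$ is preserved by $Q$ and $\p$. Modulo this ideal,
$\varphi=-H_{yy}^{-1}H_{yt}\theta$, so the quotient is the algebra $\CA$ of
the variables $t$. The induced differential $Q'$ satisfies $Q't=H\theta$.

The functional $\half\tint(\theta\,Qt+\varphi\,Qy)$ restricts to
$S=\half\tint\theta H\theta$, and the one-form $\flat Q$ restricts to
$\flat Q'$. Hence $Q'=X_S$, and $H$ is Hamiltonian. After adjoining $\xi$,
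the ideal is also generated by the $y_k$ and $\tQ y_k$, so \eqref{product}
passes to the quotient, with the same $B$. Finally, \eqref{green} restricts
to the same equation for $H$.
\end{proof}

For instance, let $\fs$ be a simple Lie algebra with an
$\mathfrak{sl}_2$-triple $(e,h,f)$, and take $\fk=\fs$, $T=0$, with $y=0$ the
Slodowy slice $e+\ker\ad f$. Then $H_{yy}$ is the sum of the isomorphism
$-\ad e:[f,\fs]\to\fs/\ker\ad f$, which raises the $h$-degree, and of terms
which do not raise it. It is therefore invertible over the polynomial ring.
The reduced operator is that of the classical $W$-algebra of $(\fs,e)$
\cite{Dinar}.

Two examples show the need for our hypotheses. First, if $H$ has constant
coefficients and is degenerate, there is a nonzero column $P$ over $\C[\p]$
with $HP=0$. The functionals $\tint(P^*t)^r$, $r\ge2$, are independent
Casimirs, so $\CL_H$ has no finite-dimensional model.

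Second, a regular operator need not split over (R1) or (R2). Start from four
fields with $H^{uw}=\p$ and $H^{vp}=1$, the other independent entries being
zero, and substitute $u'=e^{-v_1}u$, $w'=e^{v_1}w$. The nonzero entries
become, up to skew-adjointness,
$$
H^{u'w'}=\p+v_2 , \quad H^{u'p}=-u'\p , \quad H^{w'p}=w'\p , \quad H^{vp}=1 .
$$
This operator is polynomial, and is regular by triangularity. Over (R3), its
Casimirs are spanned by $\tint1$, $\tint e^{v_1}u'$ and $\tint e^{-v_1}w'$,
and only the multiples of the first are polynomial in $v_1$. A splitting over
(R1) or (R2) would also be one over (R3), and Theorem \ref{main} below would
give these spaces of Casimirs the same dimension.

\section{Normal forms}

Here is our main result.

\begin{theorem} \label{main}
Let $H$ be a Hamiltonian operator with a splitting over $R$. Then the matrix
$\eta$ of \eqref{eta} is constant, $(\fk,\eta,T)$ is a metric triple, and
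$$
\CL_H \simeq \g(\fk,\eta,T) .
$$
In particular, $\HH^p(\CL_H)\cong\HH^{p+2}(\fk\rtimes\C T)$ for $p\ge-1$.
This applies to every nondegenerate operator, over the rings \textup{(R3)} in
the complement of a hypersurface, and to all of the operators in Propositions
\ref{splitting} and \ref{dirac}.
\end{theorem}

A splitting restricts to smaller polydiscs, with the same $B$. The
restriction maps are thus weak equivalences, and the theorem also describes
the stalks of the sheaf $\CL_H$.

Let $\mathfrak{m}$ be a finite-dimensional nilpotent commutative algebra.
Weak equivalences of dg Lie algebras induce weak equivalences of
Maurer--Cartan simplicial sets with coefficients in $\mathfrak{m}$ \cite{DR}.
For dg Lie algebras in degrees $\ge-1$, this simplicial set is equivalent to
the nerve of the Deligne 2-groupoid \cite{BGNT}. Hence the 2-groupoid of
formal deformations of $H$ has the same homotopy type as that of the
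deformations of the bracket of $\fk$ and of $T$, with $\eta$ fixed.

Propositions \ref{formal} and \ref{dirac} give the following.

\begin{corollary}
The operator of any classical $W$-algebra of a simple Lie algebra $\fs$,
including the affine operator, is Darboux, and
$\HH^p(\CL_H)\cong\HH^{p+1}(\fs)\oplus\HH^{p+2}(\fs)$ for $p\ge-1$.
\end{corollary}

\subsection{Homogeneous operators}

\begin{definition}
A metric triple is \emph{graded of length $N$} if
$\fk=\fk_1\oplus\dots\oplus\fk_N$ is a graded Lie algebra, $\eta$ pairs
$\fk_w$ with $\fk_{N+1-w}$, and $T$ has degree $1$ and maps $\fk_w$
bijectively to $\fk_{w+1}$ for $1\le w<N$.
\end{definition}

For such a triple, identify $\fk_N$ with $\fk_1^*$. For $t\in\fk_1$, let
$A_w(t):\fk_w\to\fk_{w+1}$ be the restriction of $T+\ad t$.

\begin{theorem} \label{homogeneous}
Let $N\ge1$. For each graded triple of length $N$, the formula
\begin{equation} \label{factor}
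H = \p\circ A_1(t)^{-1}\circ\p\circ\dots\circ A_{N-1}(t)^{-1}\circ\p
\end{equation}
defines a homogeneous Hamiltonian operator of degree $N$ near $0\in\fk_1$.
This gives a bijection between isomorphism classes of graded triples of
length $N$ and germs of homogeneous Hamiltonian operators of degree $N$ with
invertible leading coefficient, up to changes of coordinates.
\end{theorem}
\begin{proof}
Apply Proposition \ref{dirac} to the subspace $\fk_1\subset\fk$. By
\eqref{structure}, on this subspace the equations $Qy=0$ read
\begin{equation} \label{chain}
\p\gamma_{w+1} = A_w(J)\gamma_w , \qquad 1\le w<N ,
\end{equation}
while $QJ=\p\gamma_1$ and $\theta=\gamma_N$. Thus $H_{yy}$ is triangular,
with diagonal entries $-A_w$, and the reduced operator is \eqref{factor}. Its
triple at the constant jet $0$ is the given one. The triple at a constant
jet, with its grading by weight, is read off from $\tA/I_o$ and $\beta$, and
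so is independent of coordinates. This proves injectivity.

Now let $H$ be homogeneous of degree $N$, and take the homogeneous splitting
of Proposition \ref{splitting}. Let $\fk_w$ be dual to the span of the $c^i$
of weight $-w$. Since $\tQ$ has weight $0$, the bracket is graded and $T$ has
degree $1$. Since $\beta$ has weight $-N-1$, the metric pairs $\fk_w$ with
$\fk_{N+1-w}$.

The component $J_w$ has weight $1-w$, so $J=J_1$ is a function of $t$ alone,
vanishing at $o$. The component $\gamma_w$ equals $G_w(t)\theta_{N-w}$ plus
terms involving the $\theta_k$ with $k<N-w$. The span $\CM_{<N}$ of the
$\theta_k$ with $k<N$ is a complement to $\CN$. Hence the $\gamma^i$ are a
basis of $\CM_{<N}$, and the matrices $G_w$ are invertible.

The second equation of \eqref{structure} now consists of $QJ=\p\gamma_1$ and
\eqref{chain}. Comparing the highest derivatives of $\theta$, we obtain
$$
dJ\cdot H_N = G_1 , \qquad G_{w+1} = A_w(J)G_w .
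$$
Thus $J$ is a local coordinate system, and the $A_w(J)$ are invertible. In
particular, the triple is graded of length $N$.

It remains to identify $\gamma_N$. By its weight, $\beta$ lies in
$\Sym^2_R\CM_{<N}$, so \eqref{eta} is an equality. Differentiating it, and
using the skewness of $T+\ad J$, we find that
$$
\theta_a\odot Qt^a = \eta_{ij}\,\gamma^i\odot QJ^j
= \eta(\gamma_N,\p J/\p t^a)\odot Qt^a .
$$
Hence $\theta_a=\eta(\gamma_N,\p J/\p t^a)$. In the coordinates $J$, this says
that $\theta=\gamma_N$, and \eqref{factor} follows from \eqref{chain}.
\end{proof}

For $N=2$, a graded triple amounts to a three-form and a nondegenerate
two-form on $\fk_1$, and \eqref{factor} is the normal form of Pot\"emin and
Doyle. For an example with $N=5$, let $k_1,\dots,k_5$ be a basis with
$Tk_w=k_{w+1}$, $Tk_5=0$, and nonzero brackets and pairings
\begin{gather*}
[k_1,k_2]=k_3 , \qquad [k_1,k_3]=k_4 , \qquad [k_2,k_3]=k_5 , \\
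\eta(k_1,k_5) = -\eta(k_2,k_4) = \eta(k_3,k_3) = 1 .
\end{gather*}
With $u=1+t$, we obtain $\p^2\circ u^{-1}\circ\p\circ u^{-1}\circ\p^2$, one of
the scalar operators of De Sole, Kac and Wakimoto \cite{DSKW}.

\begin{corollary}
A homogeneous Hamiltonian operator of degree $N$ with invertible leading
coefficient is Darboux if and only if $N\le1$.
\end{corollary}
\begin{proof}
If $N\le1$, then $\fk$ is abelian and $T=0$; these are the two cases treated
in \cite{Getzler}. If $N\ge2$, any nonzero element of $\fk_N=T\fk_{N-1}$
satisfies the hypothesis of Proposition \ref{nonformal}.
\end{proof}

\subsection{Darboux coordinates}

Take $R=\C[t^a_k]$, and let $\CL_{(r)}$ be the part of $\CL$ which is
homogeneous of degree $r$ in the $t^a_k$. Then
$[\CL_{(r)},\CL_{(s)}]\subset\CL_{(r+s-1)}$. A \emph{formal Hamiltonian
operator} is a series $S=S_0+S_1+\cdots$, with $S_r\in\CL^1_{(r)}$, such that
$[S,S]=0$. The Taylor expansion of any Hamiltonian operator along a constant
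curve is an example. The group $\exp\prod_{r\ge2}\CL^0_{(r)}$ acts on these
series; it consists of the formal changes of variables which are the identity
to first order.

Fix the operator $K$ corresponding to $S_0$, and assume that
$\det K(\lambda)\not\equiv0$. Let $\fk=\ker K\subset\C[[x]]^n$, with the metric
$\eta$ given by Green's form of $K$, and with $T=d/dx$. Associate to $S$ the
operation $[\phi,\psi]_a=(\delta S_1/\delta t^a)(\phi,\psi)$.

\begin{theorem} \label{darboux}
This construction is a bijection from formal Hamiltonian operators with
constant term $K$, modulo the above changes of variables, to Lie brackets on
$\fk$ which make $(\fk,\eta,T)$ a metric triple. In particular, $S$ can be
transformed into its constant term if and only if the bracket vanishes.
\end{theorem}

A related criterion for the triviality of a deformation, in terms of
Casimirs, is due to De Sole and Kac \cite{DSK2}.

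\begin{proof}
Let $Q=X_{S_0}$. By Lemma \ref{generic}, $(\CA,Q)$ is the tensor product of
$\DR(R)$ with $\Lambda[e^i]$, where $Qe^i=0$. Its cohomology is thus
$\Lambda\fk^*$, in polynomial degree $0$. The differential $Q$ lowers the
polynomial degree by one, so the exact sequence
$$
0 \longrightarrow \CA/\C \overset{\p}{\longrightarrow} \CA
\longrightarrow \CA/\p\CA \longrightarrow 0
$$
shows that $\HH(\CL_K)_{(r)}=0$ for $r\ge2$. It also gives an isomorphism
$\HH^p(\CL_K)_{(1)}\cong(\Lambda^{p+2}\fk^*)^T$, as follows. A cocycle has the
form $f=\tint t^ab_a$, with $b_a\in\Lambda^{p+1}[\theta_{k,b}]$ and
$(K\theta)^ab_a=\p\alpha$, and its image is the restriction of $\alpha$ to
$\fk$.

Regard $b$ and $\alpha$ as alternating multidifferential operators. Let
$\phi_1,\dots,\phi_{p+1}\in\fk$ and $\psi=b(\phi_1,\dots,\phi_{p+1})$. For
every series $\phi_0$, we have
$$
\p\,\alpha(\phi_0,\phi_1,\dots,\phi_{p+1}) = K\phi_0\cdot\psi .
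$$
Integrating by parts, we see that $K\psi=0$, so the right-hand side equals
$\p\beta(\phi_0,\psi)$. A differential operator in $\phi_0$ is determined by
its composition with $\p$. Hence, for $\phi_0\in\fk$,
$$
\alpha(\phi_0,\phi_1,\dots,\phi_{p+1})
= \eta\bigl(\phi_0,b(\phi_1,\dots,\phi_{p+1})\bigr) .
$$
Now $X_f\theta_a=b_a$, and $\eta$ is nondegenerate by Theorem \ref{main}. It
follows that the action of $X_f$ on $\HH(\CA,Q)$ defines an injective
homomorphism of graded Lie algebras
$$
\Phi : \HH(\CL_K)_{(1)} \longrightarrow \Der(\Lambda\fk^*) .
$$
In degree $1$, its image consists of the skew operations on $\fk$ for which
$\eta$ is invariant and $T$ is a derivation.

The equation $[S,S]=0$ says that $S_1$ is a cocycle and that
$$
[S_0,S_r] = -\half\sum_{0<i<r}[S_i,S_{r-i}] , \qquad r\ge2 .
$$
If the earlier equations hold, the right-hand side is a cocycle of polynomial
degree $r-1$. For $r=2$, it is exact if and only if $\Phi(S_1)^2=0$, which is
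the Jacobi identity. For $r>2$, it is always exact. Thus the brackets which
occur are precisely those in the statement.

Changes of variables alter $S_1$ by a coboundary, and so preserve the
bracket. Conversely, suppose that $S$ and $S'$ have the same bracket and
agree in degrees less than $r$, where $r\ge1$. Then $S_r-S'_r$ is a cocycle.
It is exact, by the injectivity of $\Phi$ if $r=1$, and by the vanishing of
the cohomology if $r>1$. An element of $\exp\CL^0_{(r+1)}$ therefore makes
$S$ and $S'$ agree in degree $r$ as well. The product of these transformations
converges in the formal group.
\end{proof}

\section{The proof of the main theorem}

In this section, we prove Theorem \ref{main}. Let $W=W(\CL,\Om)$ and
$\Theta=S-\vartheta\eps$. By Proposition \ref{kostant}, we have
$\CL_H\simeq\fP(\fd,W,\Theta)$.

Let $\tilde\fd$ be the dg Lie algebra of vector fields on $\tA$ which kill
$\xi$, with differential $[\tQ,-]$. Let $\tilde\Om=\Om_\CA[\xi]$, with
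$\delta\xi=0$ and the differential $\tQ$, and put
$$
\tilde W = W\bigl( (\tA/\C)[2],\tilde\Om[2] \bigr) , \qquad
W_B = W\bigl( (B/\C)[2],\Om_B[2] \bigr) .
$$

\begin{lemma} \label{descent}
There is a cocycle $\tilde\Theta=\tilde s-\tilde\vartheta\eps\in\tilde W^1$,
with $\tilde\vartheta=\vartheta_2+\theta_a\delta t^a\,\xi$ and
$\vartheta_2\in\Om_\CA$, such that
$\CL_H\simeq\fP(\tilde\fd,\tilde W,\tilde\Theta)$.
\end{lemma}
\begin{proof}
The formula $a+b\xi\mapsto\tint b$ defines surjections of dg $\fd$-modules
$(\tA/\C)[2]\to\CL$ and $\tilde\Om[2]\to\Om$. Their kernels are
$\CA/\C\oplus(\p\CA)\xi$ and $\Om_\CA\oplus(\p\Om_\CA)\xi$, which are acyclic,
since $\p$ is injective on $\CA/\C$ and on $\Om_\CA$. Thus $\tilde W\to W$ is
a surjective weak equivalence, and $\Theta$ lifts to a cocycle
$\tilde\Theta$. The coefficient of $\xi$ in $\tilde\vartheta$ is
$\theta_a\delta t^a+\p\mu$ for some $\mu\in\Om_\CA$. Adding a multiple of
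$d(\mu\eps)$ to $\tilde\Theta$, we may take $\mu=0$.

The inclusion $\fd\to\tilde\fd$ is also a weak equivalence. Indeed, an
element of $\tilde\fd$ has the form $X+\xi Y$, where $X$ and $Y$ are vector
fields on $\CA$, and the component of the differential from the first summand
to the second is $X\mapsto\xi[\p,X]$. This map has kernel $\fd$. It is
surjective, since the equations $\p Xy_k-Xy_{k+1}=Yy_k$, with $y=t^a$ or
$\theta_a$, may be solved recursively for $X$.

Lemma \ref{invariance} now gives weak equivalences
$$
\fP(\fd,W,\Theta) \longleftarrow \fP(\fd,\tilde W,\tilde\Theta)
\longrightarrow \fP(\tilde\fd,\tilde W,\tilde\Theta) . \qedhere
$$
\end{proof}

Using \eqref{product}, extend the elements of $\fd_B$ to $\tA$ by letting
them act trivially on $\DR(R)$. This gives a morphism of dg Lie algebras
$\fd_B\to\tilde\fd$, and the inclusion $W_B\to\tilde W$ is equivariant.

\begin{lemma} \label{finite}
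The maps $\fd_B\to\tilde\fd$ and $W_B\to\tilde W$ are weak equivalences. The
cocycle $\tilde\Theta$ is cohomologous to a cocycle
$$
\Theta_B = s-\half\eta'_{ij}c^i\delta c^j\,\eps \in W_B^1 ,
$$
where $\eta'$ is a constant symmetric matrix.
\end{lemma}
\begin{proof}
In the generators $z^j$, $\zeta^j$ and $c^i$, we have decompositions of
complexes
\begin{align*}
\tilde\fd &= \prod_j \bigl( \tA\,\p/\p z^j\oplus\tA\,\p/\p\zeta^j \bigr)
\oplus \bigl( \DR(R)\otimes\fd_B \bigr) , \\
\tilde\Om &= \bigoplus_j \bigl( \tA\,\delta z^j\oplus\tA\,\delta\zeta^j \bigr)
\oplus \bigl( \DR(R)\otimes\Om_B \bigr) .
\end{align*}
The terms indexed by $j$ are acyclic, because $\tQ z^j=\zeta^j$. The first
statement follows from this, \eqref{product} and the Poincar\'e lemma.

Hence $\tilde\Theta$ is cohomologous to a cocycle in $W_B^1$. Its
$\eps$-component is a linear combination of the forms $c^i\delta c^j$ and
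$\xi\delta c^i$. Since
$$
c^i\delta c^j-c^j\delta c^i = \delta(c^ic^j) , \qquad
\xi\delta c^i = \delta(\xi c^i) ,
$$
adding the coboundary of an element of $B^2$ brings it to the stated form.
\end{proof}

\begin{lemma} \label{constant}
The matrix $\eta'$ equals the matrix $\eta$ of \eqref{eta}.
\end{lemma}
\begin{proof}
Define an $R$-linear map $\pi$ from the part of $\Om_\CA$ of degree $2$ to
$\Sym^2_R\CM$ by
$$
\pi(m\,\delta\theta_{k,a}) = m\odot\theta_{k,a} , \qquad
\pi(f\,\delta t^a_k) = 0 , \qquad m\in\CM,\ f\in\CA^2 .
$$
Then $\pi(m\,\delta m')=m\odot m'$ for all $m,m'\in\CM$. It follows that $\pi$
commutes with $\p$ and kills $\delta\CA^2$.

Since $\tilde\Theta$ is a cocycle, $\tQ\tilde\vartheta=-\delta\tilde s$. The
coefficient of $\xi$ in this equation shows that
$$
Q\theta_a\,\delta t^a-\theta_a\,\delta Qt^a+\p\vartheta_2 \in \delta\CA^2 .
$$
Applying $\pi$, we obtain $\p\pi\vartheta_2=\theta_a\odot Qt^a$, so
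$\pi\vartheta_2=\beta$.

On the other hand, setting $\xi=0$ in Lemma \ref{finite} gives
$$
\vartheta_2 = \half\eta'_{ij}\gamma^i\delta\gamma^j+\delta g+Q\mu ,
$$
with $g\in\CA^2$ and $\mu\in\Om_\CA$ of degree $1$. The form $\mu$ is a sum of
terms $r\,\delta\theta_{k,a}$ and $m\,\delta t^a_k$, with $r\in R$ and
$m\in\CM$, and
$$
\pi Q(r\,\delta\theta_{k,a}) = Qr\odot\theta_{k,a} , \qquad
\pi Q(m\,\delta t^a_k) = -m\odot Qt^a_k .
$$
Both lie in $\CN\odot\CM$, and the lemma follows.
\end{proof}

\begin{lemma} \label{nondegenerate}
The matrix $\eta$ is nondegenerate.
\end{lemma}
\begin{proof}
Let $M=\CM/\CN$. By Lemma \ref{constant}, we may choose the basis of $\fk$ so
that the image of $\beta$ in $\Sym^2_RM$ is
$\half\sum_{i\le r}\gamma^i\odot\gamma^i$, where $r$ is the rank of $\eta$.
This image is killed by $\p$, by \eqref{green}. Hence the span $M'$ of
$\gamma^1,\dots,\gamma^r$ in $M$ is preserved by $\p$, and $M''=M/M'$ is an
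$R[\p]$-module which is free over $R$.

Regard $\beta$ as a symmetric tensor in $\CM\otimes_R\CM$, by sending
$m\odot m'$ to $m\otimes m'+m'\otimes m$, and let $\beta''$ be its image in
$\CM\otimes_RM''$. Its further image in $M\otimes_RM''$ vanishes, so
$$
\beta'' = \sum_{k=0}^{\ell} Qt^a_k\otimes m_{k,a} , \qquad m_{k,a}\in M'' .
$$
By \eqref{green}, we have $\p\beta''=Qt^a\otimes\bar\theta_a$, where
$\bar\theta_a$ is the image of $\theta_a$ in $M''$. The $Qt^a_k$ are part of a
basis of $\CM$, and the coefficient of $Qt^a_{\ell+1}$ in this equation gives
$m_{\ell,a}=0$. By descending induction, $\beta''=0$, and therefore
$\bar\theta_a=0$. The $\theta_a$ generate $\CM$ over $R[\p]$, so $M''=0$.
\end{proof}

We can now finish the proof. By Lemmas \ref{constant} and
\ref{nondegenerate}, the form $\vartheta_B=\half\eta_{ij}c^i\delta c^j$ is a
Liouville form, and $\Theta_B=s-\vartheta_B\eps$. Let $d\in\fd_B$ be the
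differential of $B$. The $\eps$-component of the cocycle condition for
$\Theta_B$ is
$$
0 = \delta s+d\vartheta_B = \flat d-\delta(\rho d-s) .
$$
Thus $d=X_{S_B}$ with $S_B=\rho d-s$, and $s=\nu S_B$. In particular,
$\flat d$ is exact, so $(\fk,\eta,T)$ is a metric triple. Proposition
\ref{kostant} and Lemmas \ref{invariance}, \ref{finite} and \ref{descent} give
$$
\g(\fk,\eta,T) \simeq \fP(\fd_B,W_B,\Theta_B)
\simeq \fP(\tilde\fd,\tilde W,\tilde\Theta) \simeq \CL_H .
$$
The last sentence of Theorem \ref{main} follows from Lemma \ref{generic} and
Propositions \ref{splitting} and \ref{dirac}. \qed

\begin{thebibliography}{99}

\bibitem{BDSK} B. Bakalov, A. De Sole and V. G. Kac, \emph{Computation of
cohomology of Lie conformal and Poisson vertex algebras}, Selecta Math.
\textbf{26} (2020); arXiv:1903.12059.

\bibitem{BP} A. V. Balandin and G. V. Pot\"emin, \emph{On non-degenerate
differential-geometric Poisson brackets of third order}, Russian Math.
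Surveys \textbf{56} (2001).

\bibitem{BGNT} P. Bressler, A. Gorokhovsky, R. Nest and B. Tsygan,
\emph{Deligne groupoid revisited}, Theory Appl. Categ. \textbf{30} (2015).

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting
theorems for Poisson and related structures}, J. Reine Angew. Math.
\textbf{754} (2019).

\bibitem{CC} G. Carlet and M. Casati, \emph{On the structure of homogeneous
local Poisson brackets}, arXiv:2505.01138.

\bibitem{CV} M. Casati and R. Vitolo, \emph{Doyle--Pot\"emin canonical form
of homogeneous Hamiltonian operators}, arXiv:2612.04213.

\bibitem{CMR} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV
theories on manifolds with boundary}, Comm. Math. Phys. \textbf{332} (2014).

\bibitem{DMS} L. Degiovanni, F. Magri and V. Sciacca, \emph{On deformation of
Poisson manifolds of hydrodynamic type}, Comm. Math. Phys. \textbf{253}
(2005).

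\bibitem{DSK1} A. De Sole and V. G. Kac, \emph{The variational Poisson
cohomology}, Japan. J. Math. \textbf{8} (2013); arXiv:1106.0082.

\bibitem{DSK2} A. De Sole and V. G. Kac, \emph{Essential variational Poisson
cohomology}, Comm. Math. Phys. \textbf{313} (2012); arXiv:1106.5882.

\bibitem{DSKV} A. De Sole, V. G. Kac and D. Valeri, \emph{Dirac reduction for
Poisson vertex algebras}, Comm. Math. Phys. \textbf{331} (2014);
arXiv:1306.6589.

\bibitem{DSKW} A. De Sole, V. G. Kac and M. Wakimoto, \emph{On classification
of Poisson vertex algebras}, Transform. Groups \textbf{15} (2010);
arXiv:1004.5387.

\bibitem{Dinar} Y. Dinar, \emph{$W$-algebras and the equivalence of
bihamiltonian, Drinfeld--Sokolov and Dirac reductions}, J. Geom. Phys.
\textbf{84} (2014); arXiv:0911.2116.

\bibitem{DR} V. A. Dolgushev and C. L. Rogers, \emph{A version of the
Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra
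\textbf{430} (2015).

\bibitem{Doyle} P. W. Doyle, \emph{Differential geometric Poisson bivectors
in one space variable}, J. Math. Phys. \textbf{34} (1993).

\bibitem{DN} B. A. Dubrovin and S. P. Novikov, \emph{Poisson brackets of
hydrodynamic type}, Soviet Math. Dokl. \textbf{30} (1984).

\bibitem{DZ} B. Dubrovin and Y. Zhang, \emph{Normal forms of hierarchies of
integrable PDEs, Frobenius manifolds and Gromov--Witten invariants},
arXiv:math/0108160.

\bibitem{Getzler} E. Getzler, \emph{A Darboux theorem for Hamiltonian
operators in the formal calculus of variations}, Duke Math. J. \textbf{111}
(2002).

\bibitem{Kirillov} A. A. Kirillov, \emph{Infinite dimensional Lie groups:
their orbits, invariants and representations. The geometry of moments},
Lecture Notes in Math. \textbf{970}, Springer, 1982.

\bibitem{KvL} A. V. Kiselev and J. W. van de Leur, \emph{Variational Lie
algebroids and homological evolutionary vector fields}, arXiv:1006.4227.

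\bibitem{Kontsevich} M. Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. \textbf{66} (2003).

\bibitem{Kostant} B. Kostant, \emph{Quantization and unitary
representations}, Lecture Notes in Math. \textbf{170}, Springer, 1970.

\bibitem{Mackenzie} K. C. H. Mackenzie, \emph{General theory of Lie groupoids
and Lie algebroids}, Cambridge University Press, 2005.

\bibitem{Potemin} G. V. Pot\"emin, \emph{On Poisson brackets of
differential-geometric type}, Soviet Math. Dokl. \textbf{33} (1986).

\end{thebibliography}

\end{document}
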